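\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Le}{\mathcal{P}}
\newcommand{\dvg}{\operatorname{div}}
\newcommand{\mean}[1]{\langle #1\rangle}

\title[Strong solutions with finitely many singular times]{Probabilistically strong solutions with finitely many singular times for 3D Navier-Stokes equations perturbed by transport noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Navier-Stokes equations, transport noise, probabilistically strong solutions, inverse cascade}

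\begin{document}

\begin{abstract}
For any smooth transport noise and any divergence-free initial condition in $H^{-1}$, the three-dimensional Navier-Stokes equations have infinitely many global, probabilistically strong solutions that are smooth outside a finite set of times. With probability as close to one as desired, the solutions are smooth for all $t>0$ and their fluctuation about the mean is at most $\varepsilon t^{-1/2}$. They are obtained as limits of exact classical solutions, without a convex integration scheme. We also prove that every Leray-Hopf martingale solution is a limit in law of probabilistically strong solutions with the same initial condition and finitely many singular times.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the system
\begin{align} \label{eq:NS0}
\begin{cases}
du+(u\cdot\nabla)u\,dt+\sum_{k\in I}(\sigma_k\cdot\nabla)u\circ dB^k+\nabla dp=\Delta u\,dt,\\
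\dvg u=0,
\end{cases}
\end{align}
on the torus $\T^3=(\R/2\pi\mathbb{Z})^3$. Here $I$ is a finite non-empty set, and $B=(B^k)_{k\in I}$ is a Brownian motion on a stochastic basis $(\Omega,\F,\{\F_t\},\PP)$ with complete, right-continuous filtration. The fields $\sigma_k$ are smooth and divergence-free, and nothing else is assumed about them. Let $\Le$ be the Leray projector, acting as the identity on constants. The It\^o form of \eqref{eq:NS0} is
\begin{align} \label{eq:NS}
du=\big(Au-\Le\dvg(u\otimes u)\big)dt-\sum_kL_ku\,dB^k,
\qquad L_k:=\Le(\sigma_k\cdot\nabla),\quad A:=\Delta+\tfrac12\sum_kL_k^2 .
\end{align}

By a \emph{solution} we mean an adapted, divergence-free process with paths in
\[
C([0,\infty),H^{-1})\cap L^2_{loc}([0,\infty),L^2)
\]
that satisfies \eqref{eq:NS} against smooth divergence-free test fields. It is \emph{probabilistically strong} if it is adapted to the augmented filtration generated by $u(0)$ and $B$. If the stochastic basis may be chosen freely, we speak of a \emph{martingale solution}. A solution is \emph{piecewise classical} if almost surely it is continuous with values in $C^\infty(\T^3)$ outside a finite set of times.

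Tori carry their normalized measure, and $\|\cdot\|_m$ denotes the $H^m$ norm. The spatial mean $\mean{u}$ is conserved by \eqref{eq:NS}.

Pappalettera \cite{Pa} used convex integration to obtain global probabilistically strong solutions from every $L^2$ initial condition. He asked whether such solutions, Leray-Hopf or not, can be found by other means. Our first theorem provides such a construction, and its solutions are classical at all but finitely many times.

\begin{thm} \label{thm:u_0}
Let $u_0$ be an $\F_0$-measurable, divergence-free random element of $H^{-1}$, and let $\varepsilon\in(0,1)$. There are infinitely many probabilistically strong solutions of \eqref{eq:NS} with $u(0)=u_0$, pairwise different in law, each with the following property. There are stopping times $0=T_0\le T_1\le\dots$, strictly increasing as long as they are finite, such that
\[
\PP\{T_n<\infty\}\le\varepsilon^n .
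\]
Almost surely, $u$ is continuous with values in $C^\infty(\T^3)$ on each interval $(T_n,T_{n+1}]\cap\R$, and there
\begin{align} \label{eq:typeI}
\|u(t)-\mean{u_0}\|_{L^\infty}\le\frac{\varepsilon}{\sqrt{t-T_n}} .
\end{align}
In particular $u$ is piecewise classical, and with probability at least $1-\varepsilon$ it is classical on all of $(0,\infty)$.
\end{thm}

The second theorem relates these solutions to those given by the compactness method \cite{FG,MR}, which are only known to exist as martingale solutions.

\begin{thm} \label{thm:leray}
Let $u_0\in L^2$ be deterministic and divergence-free, and let $T>0$. Let $v$ be a martingale solution with initial condition $u_0$, driven by a Brownian motion $B'$, with paths in $L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$. For instance, $v$ may be any Leray-Hopf martingale solution. Then there are probabilistically strong, piecewise classical solutions $u^n$ with $u^n(0)=u_0$ such that
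\[
(u^n,B)\to(v,B')\quad\text{in law on }L^2((0,T)\times\T^3)\times C([0,T],\R^{I}).
\]
\end{thm}

Earlier constructions of global probabilistically strong, analytically weak solutions for arbitrary data rely on convex integration. See \cite{HZZ,CDZ} for additive noise and \cite{Pa}, which builds on \cite{HLP}, for transport noise. Gess and Lasarzik \cite{GL} avoid convex integration, but their probabilistically strong solutions are measure-valued. Agresti \cite{Ag} proved that a suitably chosen transport noise keeps the classical solution global with high probability, for data in a given ball of $H^\gamma$, $\gamma>1/2$.

The mechanism that we use comes from the deterministic theory. A wave of frequency and amplitude $\lambda$ dies in time $\lambda^{-2}$, and its self-interaction leaves behind a low-frequency field of order one. This effect underlies the ill-posedness result of Bourgain and Pavlovi\'c \cite{BP}. Coiculescu and Palasek \cite{CP} chained it over infinitely many scales; see also \cite{Pal,CLY}. Cheskidov, Dai and Palasek \cite{CDP} used it to produce, from any smooth datum, solutions with an instantaneous blow-up of rate $t^{-1/2}$. Cheskidov and Hou \cite{CH} combined forward and inverse cascades to obtain global smooth solutions for data of infinite energy. These last two works are the closest to ours, and we claim no priority for the deterministic case of Theorem~\ref{thm:u_0}.

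Transport noise is not a small perturbation of this mechanism. During the life of a wave it shifts the phase by a random, space-dependent amount of order one. We handle this by making the phase an independent variable, as in nonlinear geometric optics \cite{JMR}. For the lifted equation we prove an energy estimate that is uniform in the frequency (Lemma~\ref{lem:norm}). We then add one wave at a time, and only to the initial condition. Every iterate is therefore an exact classical solution, and no error in the equation is ever corrected. What we share with convex integration is the decomposition of a symmetric matrix into rank-one terms. For Theorem~\ref{thm:leray} we also extract auxiliary randomness from a short initial piece of the Brownian path, an idea taken from the theory of causal couplings \cite{BL}.

Theorem~\ref{thm:u_0} shows that no noise of the form \eqref{eq:NS0} restores uniqueness in law, even among piecewise classical solutions obeying the scale-invariant bound \eqref{eq:typeI} with a small constant. The solutions have a limitation: near the times $T_n$ we only know that their kinetic energy is integrable in time, which is weaker than the bound in \cite{Pa}. We do not decide whether probabilistically strong \emph{Leray-Hopf} solutions exist. Theorem~\ref{thm:leray} says that every Leray-Hopf martingale solution is a limit of probabilistically strong solutions.

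\section{Preliminaries} \label{sec:prelim}

\subsection{Lifting the equation to a phase variable}

Fix an integer $\lambda\ge1$ and a coordinate unit vector $\xi\in\R^3$. For functions of $(x,\theta)\in\T^3\times\T=\T^4$ set
\[
D:=\nabla_x+\lambda\xi\,\partial_\theta .
\]
On the Fourier mode $(k,n)$ this operator has symbol $i\kappa$, where $\kappa:=k+n\lambda\xi$. We define $\dvg$, $\Le$, $L_k$ and $A$ on $\T^4$ by replacing $\nabla$ with $D$, and we keep the same notation. Thus $\Le$ has symbol $\mathrm{Id}-\kappa\otimes\kappa/|\kappa|^2$, and $\mathrm{Id}$ when $\kappa=0$. Equation \eqref{eq:NS} on $\T^4$ is called the \emph{lifted equation}. Its $\theta$-independent solutions are the solutions on $\T^3$.

Let $\overline H$ be the average of $H$ in $\theta$, and let
\[
(\iota H)(x):=H(x,\lambda\xi\cdot x).
\]
Both maps intertwine the four operators above with their versions on $\T^3$. The map $\iota$ also preserves products, so it sends smooth solutions of the lifted equation to solutions on $\T^3$.

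Throughout, implicit constants in $\lesssim$ are independent of $\lambda$. We have $\|DH\|_m\lesssim\lambda\|H\|_{m+1}$ and $\|\iota H\|_{L^\infty}\lesssim\|H\|_3$.

\begin{lem} \label{lem:lift}
Let $H$ be smooth on $\T^4$ with $\overline H=0$, and let $m\ge0$. Then
\begin{align}
\|H\|_m&\lesssim\lambda^{-1}\big(\|DH\|_m+\|H\|_{m+1}\big), \label{eq:poinc}\\
\|\iota H\|_{-1}&\le\lambda^{-1}\|\iota\partial_\theta^{-1}H\|_{L^2}+C\lambda^{-2}\|H\|_5\lesssim\lambda^{-1}\|H\|_5 . \label{eq:neg}
\end{align}
If $H$ is scalar and $e\perp\xi$ is a fixed vector, then
\begin{align} \label{eq:proj}
\|(1-\Le)(He)\|_m\lesssim\lambda^{-1}\|H\|_{m+2}.
\end{align}
Finally, every smooth $H$, with no condition on $\overline H$, satisfies
\begin{align} \label{eq:int}
\Big|\int_{\T^3}\iota H-\int_{\T^4}H\Big|\lesssim\lambda^{-1}\|H\|_5 .
\end{align}
\end{lem}

\begin{proof}
The identity $\lambda\partial_\theta=\xi\cdot D-\xi\cdot\nabla_x$ gives \eqref{eq:poinc}. Applied to $K=\partial_\theta^{-1}H$, it gives $\lambda\iota H=\xi\cdot\nabla\iota K-\iota(\xi\cdot\nabla_xK)$. Hence $\|\iota H\|_{-1}\lesssim\lambda^{-1}\|H\|_4$. Using this bound for $\xi\cdot\nabla_xK$ in the same identity yields \eqref{eq:neg}.

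For \eqref{eq:proj}, note that $\kappa\cdot e=k\cdot e$. If $n\neq0$ and $\kappa\ne0$, then $|\kappa|\ge1$ and so $\lambda\le|\kappa|+|k|\le|\kappa|(1+|k|)$. Therefore $|\kappa\cdot e|/|\kappa|\lesssim\lambda^{-1}(1+|k|)^2$. Lastly, \eqref{eq:int} follows from \eqref{eq:neg} applied to $H-\overline H$.
\end{proof}

\subsection{Energy estimates}

The next three lemmas hold on $\T^4$, and hence also on $\T^3$.

\begin{lem} \label{lem:norm}
For every integer $m\ge0$ there is a Hilbert norm $|\cdot|_m$, equivalent to $\|\cdot\|_m$ and independent of $\lambda$, such that every divergence-free $z$ satisfies
\[
2(Az,z)_m+\sum_k|L_kz|_m^2\le-|Dz|_m^2 .
\]
\end{lem}

\begin{proof}
Let $|z|_m^2:=\sum_{|\alpha|\le m}\mu^{|\alpha|}\|\partial^\alpha z\|_{L^2}^2$, with $\mu\in(0,1]$ to be chosen. The Laplacian contributes $-2|Dz|_m^2$. Fix $L=L_k$, $\sigma=\sigma_k$ and $|\alpha|=j$. We have $\partial^\alpha L=L\partial^\alpha+K$, where
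\[
K=\Le\sum_{0\ne\gamma\le\alpha}\binom\alpha\gamma(\partial^\gamma\sigma\cdot D)\partial^{\alpha-\gamma}.
\]
The operator $L$ is skew-adjoint on divergence-free fields. Therefore, with $L^2$ scalar products,
\[
(\partial^\alpha L^2z,\partial^\alpha z)+\|\partial^\alpha Lz\|_{L^2}^2=(KLz,\partial^\alpha z)+(\partial^\alpha Lz,Kz).
\]
This vanishes for $j=0$. For $j\geq1$, move the skew-adjoint operator $\partial^\gamma\sigma\cdot D$ onto $\partial^\alpha z$ in the first term on the right. Both terms are then $\lesssim\|Dz\|_j\|Dz\|_{j-1}$. After multiplication by $\mu^j$ they are $\lesssim\mu^{1/2}|Dz|_m^2$, and it suffices to take $\mu$ small.
\end{proof}

\begin{lem} \label{lem:gronwall}
Let $\tau$ be a stopping time. Let $z$ be divergence-free and adapted, with $z\in C([0,\tau],H^m)$ and $Dz\in L^2(0,\tau;H^m)$. Suppose that
\[
dz=(Az+\Le\dvg G+f)\,dt-\sum_k(L_kz+g_k)\,dB^k,\qquad\|G\|_m\le b\|z\|_m+\beta,
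\]
where $f,g_k$ are divergence-free and all coefficients are progressively measurable. Put
\begin{align*}
\mathcal E&:=\|z(0)\|_m+\int_0^\tau\|f\|_m\,dt+\Big(\int_0^\tau\big(\beta^2+\textstyle\sum_k\|g_k\|_m^2\big)dt\Big)^{1/2},\\
\mathcal N^2&:=\sup_{t\le\tau}\|z\|_m^2+\int_0^\tau\|Dz\|_m^2\,dt .
\end{align*}
There is a constant $C$, depending only on $m$ and the $\sigma_k$, such that for all $K,N,\delta>0$
\[
\PP\Big\{\mathcal N\ge N\delta,\ \ \mathcal E\le\delta,\ \ \int_0^\tau b^2\,dt\le K\Big\}\le Ce^{CK}N^{-2}.
\]
\end{lem}

\begin{proof}
By It\^o's formula, Lemma~\ref{lem:norm} and Young's inequality,
\[
d|z|_m^2+\tfrac12|Dz|_m^2\,dt\le|z|_m^2\,d\Lambda+d\Gamma+dM .
\]
Here $M$ is a local martingale, $\Lambda(0)=\Gamma(0)=0$, and
\[
d\Lambda=C\big(b^2+\delta^{-1}\|f\|_m\big)dt,\qquad d\Gamma=C\big(\beta^2+\textstyle\sum_k\|g_k\|_m^2+\delta\|f\|_m\big)dt .
\]
Restrict to the event $\{\|z(0)\|_m\le\delta\}$. Stop the first time that the running value of $\mathcal E$ exceeds $\delta$ or that of $\int b^2$ exceeds $K$. Until then $\Lambda\le C(K+1)$ and $\Gamma\le2C\delta^2$. The stopped process
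\[
e^{-\Lambda}|z|_m^2+\tfrac12\int_0^\cdot e^{-\Lambda}|Dz|_m^2\,dt+2C\delta^2-\Gamma
\]
is thus a non-negative local supermartingale, with initial value $\lesssim\delta^2$. The maximal inequality gives the claim.
\end{proof}

\subsection{Classical solutions}

\begin{lem} \label{lem:local}
Let $y$ be smooth, divergence-free and $\F_0$-measurable. There is a unique maximal solution $S(y)$ with initial condition $y$, continuous in every $H^m$ on a stochastic interval $[0,T(y))$ with $T(y)>0$. On $\{T(y)<\infty\}$ we have $\int_0^{T(y)}\|S(y)\|_{L^\infty}^2\,dt=\infty$ almost surely.
\end{lem}

\begin{proof}
By localization in $\Omega$ we may assume that $\|y\|_m$ is bounded, for a given $m\ge3$. Let $H$ be the space of divergence-free fields in $H^m$, with the norm $|\cdot|_m$, and let $V:=\{z\in H:Dz\in H^m\}$. Multiply the quadratic term by a Lipschitz cut-off of $|u|_m$. Since $H^m$ is an algebra, this term becomes globally Lipschitz from $H$ to $V'$.

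By Lemma~\ref{lem:norm}, the resulting equation is hemicontinuous, weakly monotone and coercive in the triple $V\subset H\subset V'$, and its drift has linear growth. Such an equation has a unique global solution with continuous paths in $H$ \cite[Theorem 4.2.4]{PR}. Removing the cut-off gives a maximal solution in $H^m$.

We have $\|u\otimes u\|_m\lesssim\|u\|_{L^\infty}\|u\|_m$. By Lemma~\ref{lem:gronwall}, $\|u\|_m$ stays bounded as long as $\int\|u\|_{L^\infty}^2dt$ does. This proves the blow-up criterion and shows that the lifespan does not depend on $m$.
\end{proof}

\begin{lem} \label{lem:small}
For every $\eta\in(0,1)$ there is $\delta\in(0,\eta)$ with the following property. If $y$ is as above, on $\T^3$, and $\|y-\mean y\|_2\le\delta$, then with probability at least $1-\eta$
\[
T(y)=\infty\qquad\text{and}\qquad\|S(y)(t)-\mean y\|_2<\eta e^{-t/4}\quad\text{for all }t\ge0 .
\]
\end{lem}

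\begin{proof}
Let $z=S(y)-\mean y$. The term $\mean y\cdot\nabla z$ does not contribute to the energy, and $H^2(\T^3)$ is an algebra. Hence
\[
d|z|_2^2\le\big(-|\nabla z|_2^2+C|z|_2^2|\nabla z|_2\big)dt+dM .
\]
Moreover $|z|_2\le|\nabla z|_2$. So, for a small constant $c$, the process $e^{t/2}|z|_2^2$ stopped on reaching $c\eta^2$ is a supermartingale. It reaches that level with probability $\lesssim\delta^2/\eta^2$. If it does not, Lemma~\ref{lem:local} gives $T(y)=\infty$.
\end{proof}

\subsection{Building blocks}

The profiles of our waves are normalized in $L^2$, but small both in $L^1$ and in a scale-invariant norm.

\begin{lem} \label{lem:profile}
For every $\eta>0$ there is a real trigonometric polynomial $\Psi$ on $\T$, with mean zero, such that
\[
\|\Psi\|_{L^2}^2=2,\qquad\|\Psi\|_{L^1}\le\eta,\qquad\sup_{s>0}\sqrt s\,\|e^{s\partial_\theta^2}\Psi'\|_{L^\infty}\le\eta .
\]
\end{lem}

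\begin{proof}
Let $\rho\ge0$ be the Fej\'er kernel of degree $N-1$, normalized in $L^2$, with $N$ so large that $\int\rho\le\eta/2$. Set
\[
\Sigma:=\sum_{j=1}^J\cos(4^jN\theta),\qquad\Psi:=2J^{-1/2}\rho\,\Sigma .
\]
The non-zero frequencies of $\Sigma^2$ are at least $8N$ in modulus. Hence $\int\rho^2\Sigma^2=J/2$ and $\int\rho\Sigma^2=\frac J2\int\rho$. The first equality gives the $L^2$ norm. The second, with the Cauchy-Schwarz inequality, gives $\|\Psi\|_{L^1}\le\sqrt2\int\rho$. Finally,
\[
\sqrt s\,\|e^{s\partial_\theta^2}\Psi'\|_{L^\infty}\lesssim J^{-1/2}\|\hat\rho\|_{\ell^1}\sum_j\sqrt s\,4^jN\,e^{-s(4^jN)^2/4}\lesssim J^{-1/2}\|\hat\rho\|_{\ell^1},
\]
and we take $J$ large.
\end{proof}

Let $e_1,e_2,e_3$ be the standard basis, and let $\mathcal D$ consist of the nine vectors $e_i$ and $e_i\pm e_j$, $i<j$. Each $e\in\mathcal D$ is orthogonal to some coordinate vector $\xi$. Given a smooth symmetric matrix field $R$ and $\eta>0$, put $\rho:=2(|R|^2+\eta^2)^{1/2}$. Then
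\[
R+5\rho\,\mathrm{Id}=\sum_i(\rho+R_{ii})\,e_i\otimes e_i+\sum_{i<j,\pm}\big(\rho\pm\tfrac12R_{ij}\big)(e_i\pm e_j)\otimes(e_i\pm e_j).
\]
All coefficients are positive and $\Le\nabla\rho=0$. So there are smooth functions $a_e$ such that
\begin{align} \label{eq:decomp}
\Le\dvg R=\sum_{e\in\mathcal D}\Le\dvg(a_e^2\,e\otimes e),\qquad a_e^2\le3(|R|+\eta).
\end{align}

For divergence-free $w$ with mean zero, let $\mathcal Rw:=\nabla\Delta^{-1}w+(\nabla\Delta^{-1}w)^T$. Then $\dvg\mathcal Rw=w$ and $\|\mathcal Rw\|_{L^2}\lesssim\|w\|_{-1}$.

\section{Construction of solutions with prescribed initial condition} \label{sec:u0}

\subsection{Main proposition and iteration}

For an integer $j\ge1$ we write
\[
[\zeta]_{j,t}:=\sup_{s\le t}\Big(\sqrt s\,\|\zeta(s)\|_{L^\infty}+(s-1/j)_+\|\zeta(s)\|_j\Big).
\]
This quantity is non-decreasing in $j$ and in $t$. The main proposition says that adding $\Le\dvg(a^2e\otimes e)$ to the initial condition has almost no effect at positive times, provided that a suitable wave is added as well.

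\begin{prop} \label{prop:it}
Let $y$ be a smooth divergence-free field and $a$ a smooth function on $\T^3$, both $\F_0$-measurable. Let $\tau$ be a bounded stopping time with $0<\tau<T(y)$, and let $e\in\mathcal D$, $\eta>0$, $j\ge1$. There are a smooth, $\F_0$-measurable symmetric matrix field $r$ and a stopping time $\tau'$ with the following properties. Set
\[
y':=y+\Le\dvg(a^2e\otimes e+r),\qquad\zeta:=S(y')-S(y).
\]
Then $0<\tau'\le\tau$, $\tau'<T(y')$ and $\PP\{\tau'<\tau\}\le\eta$. Almost surely,
\begin{align} \label{est:r}
\|r\|_{L^1}\le\eta,\qquad\|r\|_{L^2}\le3\|a\|_{L^2}+\eta,
\end{align}
and
\begin{align} \label{est:zeta}
\begin{gathered}
{[\zeta]_{j,\tau'}}\le\eta,\qquad\|\zeta\|_{L^2(0,\tau';L^2)}\le3\|a\|_{L^2}+\eta,\\
\sup_{t\le\tau'}\|\zeta\|_{-1}\le3\|a\|_{L^2}+3\|a^2\|_{L^2}+\eta .
\end{gathered}
\end{align}
\end{prop}

Iterating it, we obtain a solution that starts from $u_0$ and follows the classical solution issued from any other datum with the same mean.

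\begin{prop} \label{prop:shadow}
Let $u_0\in H^{-1}$ and $y\in C^\infty$ be divergence-free and $\F_0$-measurable, with $\mean{u_0}=\mean y$. Let $\tau_0$ be a bounded stopping time with $0<\tau_0<T(y)$, and let $\eta\in(0,1)$. There are a stopping time $\tau\in(0,\tau_0]$ with $\PP\{\tau<\tau_0\}\le\eta$ and a solution $u$ on $[0,\tau]$ with $u(0)=u_0$. It is continuous with values in $C^\infty$ on $(0,\tau]$, and almost surely
\[
[u-S(y)]_{2,\tau}\le\eta,\qquad\|u-S(y)\|_{L^2(0,\tau;L^2)}^2\le C_1\|u_0-y\|_{-1}+\eta,
\]
where $C_1$ is an absolute constant.
\end{prop}

\begin{proof}
Let $\delta\in(0,1)$ be small and put $\eta_n:=\delta^24^{-n}$. Let $w_0:=y$. For $n\ge1$ let $w_n$ be a Fourier truncation of $u_0$, at an $\F_0$-measurable level, such that $\|w_n-u_0\|_{-1}\le\eta_n$. We construct stopping times $\tau_n$ and smooth data of the form
\[
y_n=w_n+\Le\dvg Q_n,\qquad Q_0=0 .
\]

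Given $Q_n$ and $\tau_n$, apply \eqref{eq:decomp} with parameter $\eta_n$ to
\[
R_n:=\mathcal R(w_{n+1}-w_n)-Q_n ,
\]
and call the resulting functions $a_{n,e}$. Starting from $(y_n,\tau_n)$, apply Proposition~\ref{prop:it} nine times in a row, once for each pair $(a_{n,e},e)$, with $\eta=\eta_n$ and $j=n+2$. Let $\tau_{n+1}$ be the last stopping time, and let $Q_{n+1}$ be the sum of the nine fields $r$. The last datum is
\[
y_n+\Le\dvg(R_n+Q_{n+1})=w_{n+1}+\Le\dvg Q_{n+1}=y_{n+1}.
\]

By \eqref{est:r} we have $\|Q_{n+1}\|_{L^1}\le9\eta_n$. It follows from \eqref{eq:decomp} that
\[
\|a_{0,e}\|_{L^2}^2\lesssim\|u_0-y\|_{-1}+\delta^2,\qquad\|a_{n,e}\|_{L^2}\lesssim\delta2^{-n}\quad(n\ge1).
\]
The second bound in \eqref{est:r} now gives $\|Q_n\|_{L^2}\lesssim\delta2^{-n}$ for $n\ge2$. Hence $\|a_{n,e}^2\|_{L^2}\lesssim\delta2^{-n}$ for $n\ge2$, and $y_n\to u_0$ in $H^{-1}$.

Let $\tau:=\inf_n\tau_n$, which is a stopping time. Since $\PP\{\tau_{n+1}<\tau_n\}\le9\eta_n$, we have $\PP\{\tau<\tau_0\}\le12\delta^2$. By the Borel-Cantelli lemma the sequence $\tau_n$ is almost surely eventually constant, so $\tau>0$.

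On $[0,\tau]$ the bounds \eqref{est:zeta} hold at every step, and their right-hand sides are summable. Thus $S(y_n)$ converges almost surely in $C([0,\tau],H^{-1})\cap L^2(0,\tau;L^2)$, and for each $[\,\cdot\,]_{j,\tau}$, to an adapted process $u$. The first convergence lets us pass to the limit in \eqref{eq:NS}, the stochastic integrals converging in probability, and shows that $u(0)=u_0$. The second gives the smoothness on $(0,\tau]$. Summing \eqref{est:zeta},
\[
[u-S(y)]_{2,\tau}\le12\delta^2,\qquad\|u-S(y)\|_{L^2(0,\tau;L^2)}\lesssim\|u_0-y\|_{-1}^{1/2}+\delta .
\]
It remains to take $\delta$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:u_0}]
The construction below works on any stochastic basis. On the one generated by $u_0$ and $B$ it gives probabilistically strong solutions.

Let $\gamma:=c\varepsilon$, with $c$ a small absolute constant, and let $\delta$ be given by Lemma~\ref{lem:small} for $\eta=\gamma$. Put
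\[
y:=\mean{u_0}+\varrho\,(\sin x_2,0,0).
\]
We take $\varrho>0$ so small that Lemma~\ref{lem:small} applies to $y$ with $\eta=\delta/2$. Different values of $\varrho$ give different laws, so we may also assume that $y$ and $u_0$ differ in law. Define
\[
\tau_0:=1\wedge\inf\{t:\|S(y)(t)-\mean y\|_2\ge\delta/2\}.
\]
Then $0<\tau_0<T(y)$ and $\PP\{\tau_0<1\}\le\delta/2$. Let $u$ and $\tau$ be given by Proposition~\ref{prop:shadow}, with any $\eta\le\delta/4$.

On $\{\tau<1\}$ set $T_1:=\tau$. On $\{\tau=1\}$ we have $\|u(1)-\mean{u_0}\|_2\le\delta/2+2\eta\le\delta$. In that case we continue $u$ as a classical solution until the first time $T_1\in(1,\infty]$ at which $\|u(t)-\mean{u_0}\|_2$ reaches $\gamma e^{-(t-1)/4}$. If $c$ is small, then \eqref{eq:typeI} holds on $(0,T_1]\cap\R$, and by Lemma~\ref{lem:small}
\[
\PP\{T_1<\infty\}\le\delta/2+\eta+\gamma\le\varepsilon .
\]

Conditionally on $\{T_1<\infty\}$, repeat the construction with datum $u(T_1)$, filtration $\{\F_{T_1+t}\}$ and Brownian motion $B(T_1+\cdot)-B(T_1)$. This defines $T_2$, and so on. We get $\PP\{T_n<\infty\}\le\varepsilon^n$. Almost surely some $T_n$ is infinite, so the solution is global.

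Finally, keep $y$ and $\tau_0$ fixed and let $\eta$ run through a sequence tending to zero in the first step. For each $t>0$, the corresponding solutions converge in probability to $S(y)(t)$ on the event $\{t\le\tau_0\}$. Suppose that infinitely many of them had the same law. Letting first $\eta\to0$ along these and then $t\to0$, and using continuity in $H^{-1}$, we would find that $u_0$ and $y$ have the same law. This is a contradiction, so infinitely many laws occur.
\end{proof}

\begin{rmk}
If $u_0$ is smooth, one can also find a piecewise classical strong solution that agrees with $S(u_0)$ on its whole lifespan. Indeed, on $\{T(u_0)<\infty\}$ the energy identity and \eqref{eq:NS} show that every Fourier coefficient converges as $t\uparrow T(u_0)$, while the $L^2$ norm stays bounded. So $S(u_0)$ has a limit in $H^{-1}$, from which Theorem~\ref{thm:u_0} can be started.
\end{rmk}

\begin{rmk}
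The exponent $1/2$ in \eqref{eq:typeI} cannot be lowered, already for $\sigma_k=0$. If $\|u(t)\|_{L^\infty}\lesssim t^{-\gamma}$ near zero with $\gamma<1/2$, Duhamel's formula gives $\|e^{t\Delta}u_0\|_{L^\infty}\lesssim t^{-1/2}$ for small $t$. This fails for some $u_0\in L^2$.
\end{rmk}

It remains to prove Proposition~\ref{prop:it}.

\subsection{Perturbation of the velocity}

Split $\Omega$ into countably many sets of $\F_0$ and condition on each of them. We may then assume that $\|a\|_{C^1}\le M$ for a constant $M\ge1$. Let $\Psi$ be given by Lemma~\ref{lem:profile} with parameter $\eta/(4M)$. Choose a coordinate vector $\xi\perp e$ and, for a large integer $\lambda$, set
\[
r(x):=a(x)\Psi(\lambda\xi\cdot x)(e\otimes\xi+\xi\otimes e).
\]
Since $|e|^2\le2$, we have $\|r\|_{L^1}\le\eta/2$. An integration by parts gives $\|r\|_{L^2}^2\le8\|a\|_{L^2}^2+C_{M,\Psi}\lambda^{-1}$. Therefore, for all large deterministic $\lambda$,
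\begin{align} \label{eq:time0}
\|r\|_{L^2}\le3\|a\|_{L^2}+\eta/2,\qquad\|y'-y\|_{-1}\le2\|a^2\|_{L^2}+3\|a\|_{L^2}+\eta/2 .
\end{align}
In particular \eqref{est:r} holds.

From now on everything but $\lambda$ is fixed, and $\lambda\to\infty$. A random variable is $O(\lambda^{-p})$ if its product with $\lambda^p$ forms a tight family. It is $o(1)$ if it tends to zero in probability. For processes, $X\preceq Y$ means that $X(t)\le\Theta Y(t)$ for all $t\le\tau$, with $\Theta=O(1)$. For example, $u:=S(y)$ satisfies $\|u\|_m\preceq1$ for every $m$. Put
\[
\Phi(t):=\lambda e^{-\lambda^2t/2},\qquad\text{so that}\qquad\int_0^\infty\Phi^2dt=1,\qquad\int_0^\infty\lambda\Phi\,dt=2 .
\]

\subsubsection{The principal perturbation}
Let $\psi(s):=e^{s\partial_\theta^2}\Psi'$, and define on $\T^4$
\[
F(t,x,\theta):=\lambda a(x)\,\psi\Big(\lambda^2t,\ \theta-\lambda\sum_k\xi\cdot\sigma_k(x)B^k_t\Big),\qquad W:=\Le(Fe).
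\]
Both have zero average in $\theta$. The norm $\|F(t)\|_m$ is at most a constant times $\lambda\|a\|_{C^m}(1+\lambda|B_t|)^me^{-\lambda^2t}$, and $s\mapsto\lambda B_{s/\lambda^2}$ is a Brownian motion. Together with \eqref{eq:proj}, this gives for every $m$
\begin{align} \label{eq:F}
\|F\|_m+\|W\|_m\preceq\Phi,\qquad\|W-Fe\|_m\preceq\lambda^{-1}\Phi .
\end{align}

Let $M_k:=\lambda(\xi\cdot\sigma_k)\partial_\theta$. By It\^o's formula,
\[
dF=\Big(\lambda^2\partial_\theta^2F+\tfrac12\sum_kM_k^2F\Big)dt-\sum_kM_kF\,dB^k .
\]
Hence $dW=(AW+f_1)\,dt-\sum_k(L_kW+g_k)\,dB^k$, where
\[
g_k:=\Le(M_kF\,e)-L_kW,\qquad f_1:=\Le\Big(\big(\lambda^2\partial_\theta^2F+\tfrac12\textstyle\sum_kM_k^2F\big)e\Big)-AW .
\]
For scalar $H$ with $\overline H=0$, the bound \eqref{eq:proj} yields
\[
\|L_k\Le(He)-\Le(M_kH\,e)\|_m=\big\|\Le\big[(\sigma_k\cdot\nabla_xH)e-\sigma_k\cdot D(1-\Le)(He)\big]\big\|_m\lesssim\|H\|_{m+3}.
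\]
Taking $H=F$ bounds $g_k$. Taking $H=M_kF$ bounds the bracket in
\[
L_k^2W-\Le(M_k^2F\,e)=-L_kg_k+\big[L_k\Le(M_kF\,e)-\Le(M_k^2F\,e)\big].
\]
Moreover, $D\cdot D-\lambda^2\partial_\theta^2=\Delta_x+2\lambda\,\xi\cdot\nabla_x\partial_\theta$. We conclude that
\begin{align} \label{eq:lin_err}
\|g_k\|_m\preceq\Phi,\qquad\|f_1\|_m\preceq\lambda\Phi .
\end{align}

The nonlinear error is
\[
f_2:=\Le\dvg(u\otimes W+W\otimes u+W\otimes W).
\]
Because $e\perp\xi$, the expression $\dvg(F^2e\otimes e)=(e\cdot\nabla_xF^2)e$ contains no derivative in $\theta$. By \eqref{eq:F}, $\|W\otimes W-F^2e\otimes e\|_{m+1}\preceq\lambda^{-1}\Phi^2$. Since $\Phi\le\lambda$, it follows that
\begin{align} \label{eq:nl_err}
\|f_2\|_m\preceq\lambda\Phi .
\end{align}

\subsubsection{The low-frequency corrector}
Let $\vartheta(s):=\frac12\|e^{s\partial_\theta^2}\Psi\|_{L^2}^2$. Then $\vartheta(0)=1$, $\vartheta(s)\le e^{-2s}$ and $\vartheta'=-\|\psi\|_{L^2}^2$. Define
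\[
h(t):=\vartheta(\lambda^2t)\,\Le\dvg(a^2e\otimes e).
\]
The random shift of the phase does not affect averages in $\theta$, so $\overline{F^2}=\lambda^2a^2\|\psi(\lambda^2t)\|_{L^2}^2$. Consequently
\begin{align} \label{eq:h}
\partial_th=-\Le\dvg\big(\overline{F^2}\,e\otimes e\big),\qquad\|h\|_m\preceq\lambda^{-1}\Phi,\qquad\int_0^\infty\!\!\int_{\T^4}F^2=\|a\|_{L^2}^2 .
\end{align}

\subsection{Estimates on the remainder}

Consider the lifted datum
\[
Y:=y+\Le\dvg\big(a^2e\otimes e+a\Psi(\theta)(e\otimes\xi+\xi\otimes e)\big),
\]
which satisfies $\iota Y=y'$. Let $U:=S(Y)$ and $Z:=U-u-W$. A direct computation gives
\begin{align} \label{eq:Z0}
Z(0)=h(0)+\Le\big[\Psi(\theta)\big((\xi\cdot\nabla a)e+(e\cdot\nabla a)\xi\big)\big].
\end{align}
Define
\[
\tau_\lambda:=\tau\wedge\inf\Big\{t<T(Y):\int_0^t\|Z\|_{L^\infty}^2\,ds\ge1\Big\}.
\]
By Lemma~\ref{lem:local} we have $\tau_\lambda<T(Y)$. By uniqueness, $\tau_\lambda<T(y')$ and $\iota U=S(y')$ on $[0,\tau_\lambda]$. Until further notice, suprema and integrals in time are over $[0,\tau_\lambda]$, and $m\ge3$ is arbitrary.

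\subsubsection{A uniform bound}
The remainder solves
\[
dZ=(AZ-\Le\dvg G-f_1-f_2)\,dt-\sum_k(L_kZ-g_k)\,dB^k,
\]
with $G=Z\otimes Z+Z\otimes(u+W)+(u+W)\otimes Z$. We have $\|G\|_m\le b\|Z\|_m$ for
\[
b=C\big(\|Z\|_{L^\infty}+\|u\|_m+\|W\|_m\big),
\]
and $\int b^2dt=O(1)$. By \eqref{eq:lin_err}, \eqref{eq:nl_err} and \eqref{eq:Z0}, Lemma~\ref{lem:gronwall} applies with $\mathcal E=O(1)$. Therefore
\begin{align} \label{eq:Z}
\sup_t\|Z\|_m^2+\int\|DZ\|_m^2\,dt=O(1).
\end{align}

\subsubsection{The oscillatory part}
Set $V:=U-\overline U-Fe=(Z-\overline Z)+(W-Fe)$, so that $\overline V=0$. From \eqref{eq:poinc}, \eqref{eq:F} and \eqref{eq:Z}, the last used with $m$ and $m+1$, we get
\begin{align} \label{eq:V}
\sup_t\|V\|_m=O(1),\qquad\int\|V\|_m^2\,dt=O(\lambda^{-2}).
\end{align}
The same bounds hold for $Z-\overline Z$.

\subsubsection{The averaged part}
We have $\overline U=u+\overline Z$ and
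\[
\overline{U\otimes U}=\overline U\otimes\overline U+\overline{F^2}\,e\otimes e+E,\qquad E:=\overline{Fe\otimes V+V\otimes Fe+V\otimes V}.
\]
By \eqref{eq:F} and \eqref{eq:V}, $\int\|E\|_{m+1}dt=O(\lambda^{-1})$. Let $X:=\overline Z-h$. Then $X(0)=0$ by \eqref{eq:Z0}. Averaging the equation for $U$ and using \eqref{eq:h}, we find
\[
dX=\Big(AX-\Le\dvg\big(\overline Z\otimes\overline U+u\otimes\overline Z\big)+Ah-\Le\dvg E\Big)dt-\sum_k(L_kX+L_kh)\,dB^k .
\]
Apply Lemma~\ref{lem:gronwall} with $b=C(\|u\|_m+\|Z\|_m)$ and $\beta=b\|h\|_m$. By \eqref{eq:Z} we have $\sup_tb=O(1)$, and then $\mathcal E=O(\lambda^{-1})$ by \eqref{eq:h}. Hence
\begin{align} \label{eq:X}
\sup_t\|X\|_m=O(\lambda^{-1}).
\end{align}
Since $Z=h+X+(Z-\overline Z)$, we obtain $\int\|Z\|_{L^\infty}^2dt=O(\lambda^{-2})$. By the definition of $\tau_\lambda$, this implies
\begin{align} \label{eq:tau}
\PP\{\tau_\lambda<\tau\}\to0 .
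\end{align}

\subsection{Estimates on the increment}

On $[0,\tau_\lambda]$ we have the decomposition
\begin{align} \label{eq:zeta}
\zeta=(\iota F)e+h+X+\iota V .
\end{align}

\subsubsection{Estimate in $L^2_{t,x}$}
The last three terms of \eqref{eq:zeta} are $O(\lambda^{-1})$ in $L^2_tL^\infty_x$. By \eqref{eq:int} applied to $F^2$, and by \eqref{eq:h},
\[
\int\|\iota F\|_{L^2}^2dt\le\|a\|_{L^2}^2+O(\lambda^{-1}).
\]
Thus
\begin{align} \label{eq:c1}
\|\zeta\|_{L^2_{t,x}}\le\sqrt2\,\|a\|_{L^2}+o(1).
\end{align}

\subsubsection{Estimate in $H^{-1}$}
We have $\|h\|_{-1}\le2\|a^2\|_{L^2}$. By \eqref{eq:neg}, \eqref{eq:V} and \eqref{eq:X}, $\sup_t\|X+\iota V\|_{-1}=O(\lambda^{-1})$. The function $K:=\lambda^{-1}\partial_\theta^{-1}F$ satisfies $\|K\|_5\preceq1$ and $\int_{\T^4}K^2\le2\|a\|_{L^2}^2$. So \eqref{eq:neg} and \eqref{eq:int} give
\[
\sup_t\|\iota F\|_{-1}\le\sup_t\|\iota K\|_{L^2}+O(\lambda^{-1})\le\sqrt2\,\|a\|_{L^2}+o(1).
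\]
Therefore
\begin{align} \label{eq:c2}
\sup_t\|\zeta\|_{-1}\le2\|a\|_{L^2}+2\|a^2\|_{L^2}+o(1).
\end{align}

\subsubsection{Estimates at positive times}
For every $s>0$, \eqref{eq:zeta} shows that $\int_{t\ge s}\|\zeta\|_{L^\infty}^2dt=o(1)$. We claim that
\begin{align} \label{eq:smoothing}
\sup_{t\ge s}\|\zeta\|_i=o(1)\qquad\text{for all }s>0,\ i\ge0 .
\end{align}
Suppose that $\int_{t\ge s}\|\zeta\|_i^2dt=o(1)$ for all $s>0$, which is true for $i=0$. Let $\chi$ be a smooth function of time, equal to $0$ on $[0,s]$ and to $1$ on $[2s,\infty)$. Then $\chi\zeta$ satisfies the equation of Lemma~\ref{lem:gronwall} on $\T^3$, with zero initial condition, $g_k=0$, and
\[
f=\chi'\zeta,\qquad G=-\chi(\zeta\otimes\zeta+\zeta\otimes u+u\otimes\zeta).
\]
In $H^i$ we may take $\beta=0$ and $b=C\mathbf 1_{t\ge s}(\|\zeta\|_{L^\infty}+\|u\|_{C^i})$. Since $\mathcal E=o(1)$ and $\int b^2dt=O(1)$,
\[
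\sup_{t\ge2s}\|\zeta\|_i^2+\int_{t\ge2s}\|\zeta\|_{i+1}^2dt=o(1).
\]
Induction on $i$ proves \eqref{eq:smoothing}.

\subsubsection{The scale-invariant estimate}
By the choice of $\Psi$, $\sqrt t\,\|Fe\|_{L^\infty}\le\eta/2$ for all $t$. The other three terms of \eqref{eq:zeta} are $O(1)$ in $L^\infty_{t,x}$. Hence
\[
\sup_{t\le s}\sqrt t\,\|\zeta\|_{L^\infty}\le\eta/2+\sqrt s\,O(1),
\]
where the $O(1)$ does not depend on $s$. Choose $s<1/j$ small, and use \eqref{eq:smoothing} for $t\ge s$. Recalling that $\tau$ is bounded, we get
\begin{align} \label{eq:c3}
\PP\{[\zeta]_{j,\tau_\lambda}<\eta\}\to1 .
\end{align}

\begin{proof}[Conclusion of the proof of Proposition~\ref{prop:it}]
Consider the three quantities in \eqref{est:zeta}, computed up to a time $t<T(y')$. They are continuous in $t$. By \eqref{eq:time0}, they are strictly below their bounds at $t=0$. Let $\tau'$ be the minimum of $\tau$, $T(y')$ and the first time at which one of them reaches its bound. Then $\tau'>0$.

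The norm $\|S(y')\|_{L^\infty}$ is bounded on $[0,\tau')$, so $\tau'<T(y')$ by Lemma~\ref{lem:local}, and \eqref{est:zeta} holds. By \eqref{eq:tau}, \eqref{eq:c1}, \eqref{eq:c2} and \eqref{eq:c3}, we have $\PP\{\tau'<\tau\}\le\eta$ once $\lambda$ is large.
\end{proof}

\section{Construction of solutions close to a Leray-Hopf solution} \label{sec:leray}

\subsection{Removing a force}

The cost in Proposition~\ref{prop:shadow} is linear in $\|u_0-y\|_{-1}$. So the proposition can be applied on many short intervals, and the costs add up.

\begin{prop} \label{prop:force}
Let $u_0\in H^{-1}$ be divergence-free and $\F_0$-measurable. Let $w$ be adapted, divergence-free and continuous on $[0,T]$ with values in $C^\infty$. Suppose that $\mean{w(0)}=\mean{u_0}$ and
\[
dw=\big(Aw-\Le\dvg(w\otimes w)+f\big)dt-\sum_kL_kw\,dB^k,
\]
where $f$ is progressively measurable and divergence-free, has mean zero, and has bounded paths in $H^3$. For every $\eta>0$ there is a piecewise classical solution $u$ of \eqref{eq:NS} with $u(0)=u_0$ such that, with probability at least $1-\eta$,
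\[
\|u-w\|_{L^2(0,T;L^2)}^2\le2C_1\Big(\|u_0-w(0)\|_{-1}+\int_0^T\|f\|_{-1}dt\Big)+\eta .
\]
\end{prop}

\begin{proof}
Let $\varrho:=T\wedge\inf\{t:\|w(t)\|_3+\|f(t)\|_3>M\}$, with $M$ so large that $\PP\{\varrho<T\}\le\eta/3$. Let $t_i:=iT/n$. Let $y_i$ be the classical solution that starts from $w(t_i)$ at time $t_i$, and put $z_i:=y_i-w$. On $\{\varrho>t_i\}$ define
\[
\varrho_i:=t_{i+1}\wedge\varrho\wedge\inf\{t\ge t_i:\|z_i(t)\|_3\ge1\},
\]
and set $\varrho_i:=t_i$ otherwise.

Apply Lemma~\ref{lem:gronwall} on $[t_i,\varrho_i]$, with $m=3$, $b=C(M+1)$ and $\mathcal E\le MT/n$. With constants depending on $M$ and $T$, it gives
\[
\PP\Big\{\sup_{[t_i,\varrho_i]}\|z_i\|_3\ge N/n\Big\}\lesssim N^{-2},\qquad\text{hence}\qquad\mathbb E\sup_{[t_i,\varrho_i]}\|z_i\|_3\lesssim n^{-1}.
\]
In particular, the probability that some $\|z_i\|_3$ reaches $1$ is $\lesssim n^{-1}$. The equation for $z_i$ and the Burkholder-Davis-Gundy inequality give
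\[
\mathbb E\Big\|z_i(\varrho_i)+\int_{t_i}^{\varrho_i}f\,dt\Big\|_{L^2}\lesssim n^{-1/2}\,\mathbb E\sup_{[t_i,\varrho_i]}\|z_i\|_3\lesssim n^{-3/2}.
\]
Fix $\eta_1>0$. For $n$ large, with probability at least $1-2\eta/3$, we therefore have $\varrho_i=t_{i+1}$ for all $i$ and
\begin{align} \label{eq:mismatch}
\sum_i\|z_i(t_{i+1})\|_{-1}\le\int_0^T\|f\|_{-1}dt+\eta_1,\qquad\sum_i\|z_i\|_{L^2(t_i,t_{i+1};L^2)}^2\le\eta_1 .
\end{align}

We now build $u$. Suppose that it has been defined up to $t_i$ and that $\varrho>t_i$. Apply Proposition~\ref{prop:shadow} from time $t_i$, with datum $u(t_i)$, with $y=w(t_i)$, $\tau_0=\varrho_i-t_i$, and a tolerance $\eta_2$. If this solution stops before $t_{i+1}$, or if $\varrho\le t_i$, continue it for all later times by Theorem~\ref{thm:u_0}. Do the same at time $T$. The result is a global, piecewise classical solution.

Outside a further event of probability at most $n\eta_2$, every step reaches $t_{i+1}$, and
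\begin{align*}
\|u(t_{i+1})-w(t_{i+1})\|_{-1}&\le\eta_2\sqrt{n/T}+\|z_i(t_{i+1})\|_{-1},\\
\|u-w\|_{L^2(t_i,t_{i+1};L^2)}^2&\le2C_1\|u(t_i)-w(t_i)\|_{-1}+2\eta_2+2\|z_i\|_{L^2(t_i,t_{i+1};L^2)}^2 .
\end{align*}
Sum over $i$ and use \eqref{eq:mismatch}. The claim follows on choosing first $\eta_1$, then $n$, then $\eta_2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:leray}}

Fix $\eta\in(0,1)$. We construct a probabilistically strong, piecewise classical solution $u$ such that the law of $(u,B)$ is within Prokhorov distance $C\eta^{1/2}$ of the law of $(v,B')$.

\subsubsection{Approximation by a forced smooth solution}
We work first on the stochastic basis of $v$, with filtration $\{\F'_t\}$. Let $\Pi$ be the projection onto frequencies at most $N$. Let $g$ be a progressively measurable matrix field with $\Pi g=g$ and bounded paths. Denote by $w[g]$ the solution of the linear equation
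\begin{align} \label{eq:linear}
dw=(Aw-\Le\dvg g)\,dt-\sum_kL_kw\,dB'^k,\qquad w(0)=\Pi u_0 .
\end{align}
As in Lemma~\ref{lem:local}, it exists globally, is unique, and is continuous in every $H^m$. It satisfies the forced equation of Proposition~\ref{prop:force} with
\[
f=\Le\dvg(w\otimes w-g),\qquad\|f\|_{-1}\le\|w\otimes w-g\|_{L^2}.
\]

Take $g=\Pi(v\otimes v)$. The difference $w[g]-\Pi v$ satisfies the equation of Lemma~\ref{lem:gronwall} with zero initial condition, no term $f$, and
\[
G=\tfrac12\sum_k\big[(L_k\Pi v)\otimes\sigma_k-\Pi\big((L_kv)\otimes\sigma_k\big)\big],\qquad g_k=L_k\Pi v-\Pi L_kv .
\]
Since $v\in L^2_tH^1_x$, both tend to zero in $L^2_{t,x}$ almost surely as $N\to\infty$. The lemma, with $m=0$ and $b=0$, gives $w[g]\to v$ in $L^2_tH^1_x$ in probability. As $H^1\subset L^4$, both $w[g]\otimes w[g]$ and $g$ tend to $v\otimes v$ in $L^1_tL^2_x$ in probability.

For fixed $N$, the same lemma shows that $g\mapsto w[g]$ is continuous in probability from $L^2_{t,x}$ to $C_tH^2_x$. So we can fix $N$ with $\|\Pi u_0-u_0\|_{-1}\le\eta$, and then replace $g$ by a step process
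\[
g=\sum_{i=0}^lg^{(i)}\mathbf 1_{(s_i,s_{i+1}]}.
\]
Here the times $s_i$ are deterministic, and each $g^{(i)}$ is $\F'_{s_i}$-measurable and takes finitely many values. We choose it so that $w=w[g]$ satisfies
\begin{align} \label{eq:w}
\PP\Big\{\|w-v\|_{L^2_{t,x}}+\|w\otimes w-g\|_{L^1_tL^2_x}>\eta\Big\}\le\eta .
\end{align}

\subsubsection{Removing the extra randomness}
The increments of $B'$ after $s_i$ are independent of $\F'_{s_i}$. Hence the conditional law of $g^{(i)}$ given $B'$ and $g^{(0)},\dots,g^{(i-1)}$ depends on $B'$ only through its restriction to $[0,s_i]$.

It follows that there are Borel maps $\Gamma_i$ with the following property. Let $\tilde B$ be a Brownian motion, and let $\omega_0,\dots,\omega_l$ be independent uniform variables, independent of $\tilde B$. Define recursively
\[
\tilde g^{(i)}:=\Gamma_i\big(\tilde B|_{[0,s_i]},\tilde g^{(0)},\dots,\tilde g^{(i-1)},\omega_i\big).
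\]
Then $(\tilde g,\tilde B)$ has the law of $(g,B')$.

Now let $\{\F_t\}$ be the augmented filtration of $B$, and let $\delta>0$. Take
\[
\tilde B:=B(\delta+\cdot)-B(\delta),
\]
and obtain $\omega_0,\dots,\omega_l$ as measurable functions of the Gaussian variable $B(\delta)$. Then $\tilde g$ is adapted to $\{\F_{\delta+t}\}$. Let $\tilde w$ solve \eqref{eq:linear} with $(\tilde g,\tilde B)$ in place of $(g,B')$. By pathwise uniqueness for \eqref{eq:linear}, the triple $(\tilde w,\tilde g,\tilde B)$ has the law of $(w,g,B')$, for every $\delta$.

\subsubsection{Conclusion}
Fix one strong solution $u^\flat$ given by Theorem~\ref{thm:u_0}, and put $u:=u^\flat$ on $[0,\delta]$. After time $\delta$, let $u$ be given by Proposition~\ref{prop:force} on the shifted basis, with datum $u^\flat(\delta)$ and forced solution $\tilde w$. Then $u$ is probabilistically strong and piecewise classical, and $u(0)=u_0$.

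As $\delta\to0$, the following four quantities tend to zero in probability:
\[
\|u^\flat(\delta)-u_0\|_{-1},\qquad\|u^\flat\|_{L^2(0,\delta;L^2)},\qquad\|\tilde w(\cdot-\delta)\mathbf 1_{t\ge\delta}-\tilde w\|_{L^2(0,T;L^2)},\qquad\sup_{t\le T}|B_t-\tilde B_t| .
\]
For the third we use that the law of $\tilde w$ does not depend on $\delta$. By \eqref{eq:w} and Proposition~\ref{prop:force}, for small $\delta$ we have, with probability at least $1-C\eta$,
\[
\|u-\tilde w\|_{L^2(0,T;L^2)}+\sup_{t\le T}|B_t-\tilde B_t|\le C\eta^{1/2}.
\]
The pair $(\tilde w,\tilde B)$ has the law of $(w,B')$, which by \eqref{eq:w} is within Prokhorov distance $\eta$ of the law of $(v,B')$. Letting $\eta\to0$ proves the theorem. \qed

\end{document}
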